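\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sus}{\operatorname{Sus}}

\title[Transitive codings of the topological flow]
{A short proof of the transitive coding theorem for the topological flow on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantrell and Tanaka proved that the topological flow of a non-elementary hyperbolic group is a bounded-to-one factor of a suspension flow over a transitive subshift of finite type.
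We give a short proof which uses no measures and no property of the flow space beyond its definition.
The component of Cannon's automaton that carries the coding is found by the Baire category theorem in the boundary of the group.
We also show that the components which give a coding are exactly those of maximal growth.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the coding theorem of Cantrell and Tanaka \cite{CT} for the geodesic flow of a hyperbolic group.
That theorem makes thermodynamic formalism available for the flow, and it underlies their results on Manhattan curves and on dominated representations.

Consider a non-elementary hyperbolic group $\G$, possibly with torsion, and write $\partial^2\G$ for the space of ordered pairs of distinct points of its boundary $\partial\G$.
A strongly hyperbolic metric on $\G$ determines a cocycle $\kappa$, and through it an action of $\G$ on $\partial^2\G\times\R$.
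Translation in $\R$ descends to the \emph{topological flow} on the quotient $\Fc_\kappa$ (the definitions are in Section \ref{Sec:TF}).
We prove the following statement, which is \cite[Theorem 1.1]{CT}.

\begin{theorem}\label{Thm:intro}
Let $\G$ be a non-elementary hyperbolic group, and let $\kappa$ be the cocycle of a strongly hyperbolic metric on $\G$.
Then there are a topologically transitive subshift of finite type $(\Sigma_0,\sigma)$, a positive H\"older continuous function $r_0$ on $\Sigma_0$, and a continuous map
\[
\Pi_0:\Sus(\Sigma_0,r_0)\to\Fc_\kappa
\]
from the suspension flow which commutes with the flows, is onto, and has fibers of uniformly bounded cardinality.
\end{theorem}

The proof ends in Section \ref{Sec:enhanced}.
It takes from the literature only Cannon's automaton and the standard facts listed in Section \ref{Sec:pre}.
In particular, the coding map and the bound on its fibers are established here.

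The flow goes back to Gromov \cite{Gromov}, and the model $\Fc_\kappa$ to Mineyev \cite{Mineyev}.
Symbolic codings were built from horofunctions by Coornaert and Papadopoulos \cite{CP}, and from Cannon's automaton by Bourdon \cite{Bourdon} and Tanaka \cite{Tanaka}.
Their base shifts may be reducible, so the problem is to find one component that still covers the flow.
Cantrell and Tanaka start from Tanaka's coding and show that the equilibrium state on a component of maximal pressure gives the Bowen--Margulis measure, which has full support.
This requires Patterson--Sullivan theory, Gibbs estimates and the Hopf argument.
They credit an analogous argument in the $\mathrm{CAT}(-1)$ case to \cite[Lemme 5.1.2]{Bourdon}.
The earlier argument closest to ours is due to Coulon, Dal'Bo and Sambusetti \cite[Section 4.3]{CDS}, who select a component of the horofunction coding by following a dense orbit of Gromov's flow.
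Their idea also leads to Theorem \ref{Thm:intro} without measures, once it is known that the reducible coding is onto, that $\Fc_\kappa$ is Hausdorff, and that the flow has a dense forward orbit.
Another route goes through Markov sections for metric Anosov flows \cite{CLT}.
The metric Anosov property of Mineyev's flow is a recent result of Dilsavor; see \cite{CMR}, where $\G$ is torsion-free.

We need none of these inputs, because we choose the component in $\partial\G$.
The rays read in a component $\Cc$ of the automaton end in a compact set $\Lambda_\Cc\subset\partial\G$, and the translates of these sets cover $\partial\G$.
By Baire's theorem one of them has an interior point, so finitely many of its translates cover $\partial\G$.
Thus every boundary point is reached by a ray read in $\Cc$ that starts near any prescribed group element.
Sending that element to infinity, we join any two boundary points by a line read in $\Cc$.
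This one argument gives surjectivity and transitivity together.
It is a category counterpart of the observation of Calegari and Fujiwara \cite{CF} that almost every ray enters a component of maximal growth.
The coding map itself is Tanaka's \cite[Section 4]{Tanaka}, modified by a standard averaging so that the suspension is over $\sigma$ and not over a power of $\sigma$.

Although Baire's theorem does not name the component, it is easy to identify afterwards.
Every component $\Cc$ comes with a map $\Pi_\Cc$ to $\Fc_\kappa$ (Proposition \ref{Prop:map}), and we have the following supplement.

\begin{theorem}\label{Thm:maximal}
The map $\Pi_\Cc$ is onto if and only if the adjacency matrix of $\Cc$ has the largest spectral radius among all components.
\end{theorem}

The ``if'' part is in \cite{CT}, where it relies also on the growth tightness theorem of Arzhantseva and Lysenok \cite{AL}.
Here it follows from a counting argument and Perron--Frobenius theory.

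Section \ref{Sec:pre} lists the background facts.
Section \ref{Sec:TF} defines the flow and estimates the cocycle along geodesics.
Theorem \ref{Thm:intro} is proved in Section \ref{Sec:symbolic}, and Theorem \ref{Thm:maximal} in Section \ref{Sec:maximal}.

\subsection*{Notations}
The identity of $\G$ is $o$, and $\#X$ is the cardinality of a set $X$.
Square brackets denote equivalence classes in a quotient space.

\section{Preliminaries}\label{Sec:pre}

\subsection{Hyperbolic groups}

Fix a finite symmetric generating set $S$ of $\G$.
Let $d$ be its word metric and $B(R)$ the closed ball of radius $R$ about $o$.
A \emph{geodesic} is a sequence $(x_n)_{n\in I}$ in $\G$ with $d(x_m,x_n)=|m-n|$, where $I$ is an interval of $\Z$ with at least two elements.
It is a \emph{segment} if $I$ is finite, a \emph{ray} if $I=\{k,k+1,\dots\}$, and a \emph{line} if $I=\Z$.
To \emph{shift} a geodesic is to translate its indices.
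A geodesic $(x_n)$ \emph{$R$-follows} a geodesic $(y_n)$ with the same index set if $d(x_n,y_n)\le R$ for all $n$.

We use three textbook facts; see \cite[Chapter III.H]{BH} and \cite[Chapitres 7 et 8]{GH}.
\begin{itemize}
\item[(H1)] The boundary $\partial\G$ is non-empty, compact and metrizable, and $\G$ acts on it by homeomorphisms.
Each ray has a limit in $\partial\G$, which depends continuously on the ray for pointwise convergence.
Rays at bounded distance have the same limit, and each boundary point is the limit of a ray from $o$.
The pairs of ends of lines are exactly the points of $\partial^2\G$.
\item[(H2)] There is a constant $K$ such that two segments, or two lines, with the same ordered pair of ends $K$-follow each other after a shift.
For each $D$ there is a constant $K_D$ such that two rays with the same index set and the same limit, whose starting points are at distance at most $D$, $K_D$-follow each other.
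\item[(H3)] Since $\G$ is non-elementary, every $\G$-orbit in $\partial\G$ is dense.
\end{itemize}

\subsection{Strongly hyperbolic metrics}

As in \cite{CT}, a \emph{strongly hyperbolic metric} on $\G$ is a left-invariant hyperbolic metric $\hat d$, quasi-isometric to $d$, for which there are $c,R_0>0$ with the following property: for $R\ge R_0$ and $x,x',y,y'\in\G$,
\begin{equation}\label{Eq:SH}
\begin{split}
&\hat d(x,y)-\hat d(x,x')+\hat d(x',y')-\hat d(y,y')\ge R\\
&\qquad\Longrightarrow\quad
|\hat d(x,y)-\hat d(x',y)-\hat d(x,y')+\hat d(x',y')|\le e^{-cR}.
\end{split}
\end{equation}
Fix such a metric.
There are constants $L,A>0$ such that every geodesic $(x_n)$ of the word metric satisfies, for $i\le j\le k$,
\begin{equation}\label{Eq:Morse}
\hat d(x_i,x_j)\ge \frac{j-i}{L}-A
\quad\text{and}\quad
\hat d(x_i,x_k)\ge\hat d(x_i,x_j)+\hat d(x_j,x_k)-A.
\end{equation}
The first inequality holds because the metrics are quasi-isometric.
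The second is the Morse lemma \cite[Theorem III.H.1.7]{BH}, applied in a geodesic hyperbolic space containing $(\G,\hat d)$ isometrically \cite[Theorem 4.1]{BS}.

For $x,y\in\G$ put $\hat\beta(x,y):=\hat d(x,y)-\hat d(o,y)$.
By \eqref{Eq:SH}, this has a limit $\hat\beta(x,\xi)$ as $y\to\xi\in\partial\G$, called the \emph{Busemann function} (see \cite{NS}).
Left-invariance of $\hat d$ gives
\begin{equation}\label{Eq:cocycle}
\hat\beta(xy,\xi)=\hat\beta(x,\xi)+\hat\beta(y,x^{-1}\xi).
\end{equation}

\section{Topological flows}\label{Sec:TF}

For $x\in\G$ and $(\xi,\eta,t)\in\partial^2\G\times\R$, set
\[
\kappa(x,\xi,\eta):=\tfrac12\big(\hat\beta(x^{-1},\xi)-\hat\beta(x^{-1},\eta)\big),
\qquad
x\cdot(\xi,\eta,t):=(x\xi,x\eta,t-\kappa(x,\xi,\eta)).
\]
This is an action by \eqref{Eq:cocycle}.
The \emph{topological flow space} is $\Fc_\kappa:=\G\backslash(\partial^2\G\times\R)$ with the quotient topology, and its flow is translation in the last coordinate.

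If $\gamma=(x_n)_{n\in\Z}$ is a line from $\xi_-$ to $\xi_+$ with $x_0=o$, we define, for $n\ge0$,
\[
t_n(\gamma):=\kappa(x_n^{-1},\xi_-,\xi_+)=\tfrac12\big(\hat\beta(x_n,\xi_-)-\hat\beta(x_n,\xi_+)\big).
\]
Note that $t_0=0$ and $|t_n(\gamma)|\le\max_{x\in B(n)}\hat d(o,x)$.

\begin{lemma}\label{Lem:time}
The following hold for lines with $x_0=o$.
\begin{itemize}
\item[(1)] There is an integer $N\ge1$ such that $t_N(\gamma)\ge1$ for all $\gamma$.
\item[(2)] For each $n\ge 0$ there is $m_0$ such that, if $\gamma$ and $\gamma'$ agree on $\{-m,\dots,m\}$ with $m\ge m_0$, then $|t_n(\gamma)-t_n(\gamma')|\le2e^{-cm/L}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $k\ge n$, both $\hat\beta(x_n,x_{-k})$ and $-\hat\beta(x_n,x_k)$ are at least $\hat d(o,x_n)-A$ by \eqref{Eq:Morse}.
Letting $k\to\infty$ gives $t_n(\gamma)\ge n/L-2A$.

(2) Let $k\ge m\geq n$, and apply \eqref{Eq:SH} to $(x,x',y,y')=(o,x_n,x_m,x_k)$.
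By the triangle inequality and \eqref{Eq:Morse}, the expression in its hypothesis is at least
\[
\hat d(o,x_m)-2\hat d(o,x_n)+\hat d(o,x_k)-\hat d(x_m,x_k)\ge \frac{2m}{L}-3A-2\hat d(o,x_n).
\]
Since $x_n\in B(n)$, we may take $R=m/L$ as soon as $m$ exceeds some $m_0$ depending only on $n$.
Hence $|\hat\beta(x_n,x_k)-\hat\beta(x_n,x_m)|\le e^{-cm/L}$, and we let $k\to\infty$.
The same estimate holds with $x_{-m},x_{-k}$ in place of $x_m,x_k$.
So $t_n(\gamma)$ is within $e^{-cm/L}$ of $\frac12(\hat\beta(x_n,x_{-m})-\hat\beta(x_n,x_m))$, and this number is the same for $\gamma$ and $\gamma'$.
\end{proof}

\section{Symbolic coding}\label{Sec:symbolic}

\subsection{Automatic structures}

We use Cannon's theorem in the following form.

\begin{theorem}[{\cite{Cannon}; see \cite[Section 3.2]{Calegari}}]\label{Thm:Cannon}
There are a finite directed graph $\Gc=(V,E)$, a vertex $s_\ast$ and a labeling $w:E\to S$ with the properties below, where $w_\ast(p)\in\G$ is the product of the labels along a finite directed path $p$.
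\begin{itemize}
\item[(1)] Every vertex can be reached from $s_\ast$.
\item[(2)] The word length of $w_\ast(p)$ equals the length of $p$.
\item[(3)] Every element of $\G$ is $w_\ast(p)$ for exactly one path $p$ starting at $s_\ast$.
\end{itemize}
\end{theorem}

A \emph{component} of $\Gc$ is a maximal strongly connected subgraph having at least one edge.
A path that leaves a component never returns to it, so every forward infinite path eventually stays in one component.

Let $\Hc$ be a subgraph of $\Gc$.
An \emph{$\Hc$-geodesic} consists of a sequence $(x_n)_{n\in I}$ in $\G$ together with a directed edge path $(\omega_n)$ in $\Hc$, indexed by the $n$ with $n,n+1\in I$, such that $x_{n+1}=x_nw(\omega_n)$.
The sequence $(x_n)$ is a geodesic by (2), so we may speak of $\Hc$-segments, $\Hc$-rays and $\Hc$-lines.
Shifts and left translates of $\Hc$-geodesics are $\Hc$-geodesics.

\begin{lemma}\label{Lem:follow}
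Let $\gamma$ be a geodesic and $R\ge0$.
\begin{itemize}
\item[(1)] If each segment of $\gamma$ is $R$-followed by an $\Hc$-geodesic, then so is $\gamma$.
\item[(2)] At most $M(R):=\#V\cdot(\#B(R))^2$ different $\Hc$-geodesics $R$-follow $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) At each index $n$ there are finitely many possibilities for $(x_n,\omega_n)$.
Exhaust $\gamma$ by segments and take a diagonal subsequence.

(2) A finite path $p$ is determined by its initial vertex $v$ and by $w_\ast(p)$: prefix to $p$ a fixed path from $s_\ast$ to $v$, and use Theorem \ref{Thm:Cannon}(3).
Thus an $\Hc$-segment indexed by $\{i,\dots,j\}$ is determined by $x_i$, $x_j$ and one vertex of $\Gc$.
This proves the bound when $\gamma$ is a segment.
The general case follows, since finitely many distinct $\Hc$-geodesics are already distinct on some finite interval.
\end{proof}

\subsection{Suspension flows}

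For a component $\Cc$, let $\Sigma_\Cc$ be the space of bi-infinite edge paths in $\Cc$, with the shift $\sigma$ and the metric $\exp(-\min\{|i|:\omega_i\ne\omega'_i\})$.
It is a subshift of finite type, and it is topologically transitive because $\Cc$ is strongly connected.
For a positive continuous function $r$ on $\Sigma_\Cc$, the \emph{suspension} $\Sus(\Sigma_\Cc,r)$ is the quotient of $\Sigma_\Cc\times\R$ by the identifications $(\omega,t+r(\omega))\sim(\sigma\omega,t)$.
Its flow is translation in $t$.

\begin{proposition}\label{Prop:map}
For each component $\Cc$ there are a positive H\"older continuous function $r$ on $\Sigma_\Cc$ and a continuous map $\Pi_\Cc:\Sus(\Sigma_\Cc,r)\to\Fc_\kappa$ commuting with the flows, with the following property.
The fiber over $[\xi,\eta,s]$ has at most $M(K)$ points, and it is non-empty if and only if there is a $\Cc$-line from $\xi$ to $\eta$.
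\end{proposition}

\begin{proof}
Write $(g,\omega)$ for the $\Cc$-line with $x_0=g$ and edge path $\omega\in\Sigma_\Cc$.
Its shift by one step is $(gw(\omega_0),\sigma\omega)$.
Let $\xi_\pm(\omega)$ be the ends of the line $(o,\omega)$, and let $t_n(\omega)$ be the value of $t_n$ on it.
The maps $\xi_\pm$ are continuous by (H1).
Each $t_n$ is bounded, and so is H\"older continuous by Lemma \ref{Lem:time}(2).
We have $\xi_\pm(\sigma\omega)=w(\omega_0)^{-1}\xi_\pm(\omega)$, whence $t_{n+1}=t_1+t_n\circ\sigma$ by \eqref{Eq:cocycle}.
With $N$ as in Lemma \ref{Lem:time}(1), put
\[
r:=\frac{t_N}{N},\qquad u:=\frac1N\sum_{n=0}^{N-1}t_n,\qquad
P(\omega,t):=(\xi_-(\omega),\xi_+(\omega),t+u(\omega)).
\]
Then $r$ is positive and H\"older continuous, and telescoping gives $u\circ\sigma-u=r-t_1$.
The element $w(\omega_0)^{-1}$ moves the ends $\xi_\pm(\omega)$ to $\xi_\pm(\sigma\omega)$ and subtracts $t_1(\omega)$ from the last coordinate.
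Therefore
\begin{equation}\label{Eq:P}
P(\omega,t+r(\omega))=w(\omega_0)\cdot P(\sigma\omega,t).
\end{equation}
So $P$ descends to a continuous map $\Pi_\Cc[\omega,t]:=[P(\omega,t)]$, which commutes with the flows.

A point $[\omega,t]$ lies over $[\xi,\eta,s]$ exactly when $g\cdot P(\omega,t)=(\xi,\eta,s)$ for some $g\in\G$.
The first two coordinates of this equation say that $(g,\omega)$ is a $\Cc$-line from $\xi$ to $\eta$.
Given such a line, the third coordinate has a unique solution $t$.
Hence the fiber is the image of the set of these lines under the map $(g,\omega)\mapsto[\omega,t]$.
By \eqref{Eq:P}, the shifted line $(gw(\omega_0),\sigma\omega)$ is sent to $[\sigma\omega,t-r(\omega)]$, which is the same point.
Finally, fix any line $\gamma$ from $\xi$ to $\eta$.
By (H2), every $\Cc$-line from $\xi$ to $\eta$ has a shift that $K$-follows $\gamma$.
So the fiber has at most $M(K)$ points by Lemma \ref{Lem:follow}(2).
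\end{proof}

\subsection{A transitive coding}\label{Sec:enhanced}

Call a component $\Cc$ \emph{full} if for every $(\xi,\eta)\in\partial^2\G$ there is a $\Cc$-line from $\xi$ to $\eta$.
By Proposition \ref{Prop:map}, this is equivalent to the surjectivity of $\Pi_\Cc$.

\begin{proposition}\label{Prop:Baire}
Some component of $\Gc$ is full.
\end{proposition}

\begin{proof}
For a component $\Cc$, let $\Lambda_\Cc\subset\partial\G$ be the set of limits of $\Cc$-rays starting at $o$.
It is compact, being a continuous image of the space of one-sided paths in $\Cc$.
The translate $g\Lambda_\Cc$ is the set of limits of $\Cc$-rays starting at $g$.

These translates cover the boundary.
Indeed, let $(y_n)_{n\ge0}$ be a ray from $o$ to a given point $\eta\in\partial\G$.
For each $k\geq1$, Theorem \ref{Thm:Cannon} gives a $\Gc$-segment from $o$ to $y_k$, and it $K$-follows $(y_0,\dots,y_k)$ by (H2).
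By Lemma \ref{Lem:follow}(1), some $\Gc$-ray converges to $\eta$.
A tail of this ray is a $\Cc$-ray for some component $\Cc$.
Thus
\[
\partial\G=\bigcup_{\Cc}\bigcup_{g\in\G}g\Lambda_\Cc.
\]
This is a countable union of closed sets.
By the Baire category theorem, some $\Lambda_\Cc$ contains a non-empty open set $U$.
The translates of $U$ cover $\partial\G$ by (H3), so by compactness there is a constant $D$ with
\begin{equation}\label{Eq:cover}
\partial\G=\bigcup_{f\in B(D)}f\Lambda_\Cc.
\end{equation}

Now let $\gamma=(y_n)_{n\in\Z}$ be any line, going from $\xi$ to $\eta$.
For $k\in\Z$, apply \eqref{Eq:cover} to the point $y_k^{-1}\eta$.
We obtain $f\in B(D)$ and a $\Cc$-ray from $y_kf$ to $\eta$.
Indexed by $n\ge k$, this ray $K_D$-follows $(y_n)_{n\ge k}$ by (H2).
As $k$ is arbitrary, every segment of $\gamma$ is $K_D$-followed by a $\Cc$-geodesic.
By Lemma \ref{Lem:follow}(1), a $\Cc$-line $K_D$-follows $\gamma$, and it goes from $\xi$ to $\eta$.
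\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:intro}]
Take a full component $\Cc$, and let $\Sigma_0:=\Sigma_\Cc$, $r_0:=r$ and $\Pi_0:=\Pi_\Cc$ be as in Proposition \ref{Prop:map}.
Every fiber of $\Pi_0$ has at least one and at most $M(K)$ points.
\end{proof}

\section{Maximal components}\label{Sec:maximal}

The entropy $h(Y)$ of a subshift $Y$ is the exponential growth rate of the number of its words of length $n$.
We use two consequences of Perron--Frobenius theory \cite[Theorem 4.3.1 and Corollary 4.4.9]{LM}.
For a component $\Cc$, the number $e^{h(\Sigma_\Cc)}$ is the spectral radius of its adjacency matrix, and every proper subshift of $\Sigma_\Cc$ has strictly smaller entropy.

\begin{proof}[Proof of Theorem \ref{Thm:maximal}]
Let $\Cc_0$ be a full component and $\Cc$ any component.
Let $Y$ be the set of $\omega\in\Sigma_{\Cc_0}$ such that the line $(o,\omega)$ is $K$-followed by a $\Cc$-line.
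This set is shift-invariant, and it is closed by Lemma \ref{Lem:follow}(1).

A path $p$ of length $n$ in $\Cc$ extends to the edge path of a $\Cc$-line, with $p$ at the indices $0,\dots,n-1$.
By fullness and (H2), this line $K$-follows a $\Cc_0$-line.
After a left translation of both lines, the latter is $(o,\omega)$ with $\omega\in Y$.
By Lemma \ref{Lem:follow}(2), each word $\omega_0\cdots\omega_{n-1}$ arises in this way from at most $M(K)$ paths $p$.
Hence
\[
h(\Sigma_\Cc)\le h(Y)\le h(\Sigma_{\Cc_0}),
\]
so every full component has maximal entropy.

If $Y=\Sigma_{\Cc_0}$, then every $\Cc_0$-line has the same ends as some $\Cc$-line, and $\Cc$ is full.
So if $\Cc$ is not full, then $Y$ is a proper subshift and $h(\Sigma_\Cc)<h(\Sigma_{\Cc_0})$.
Since a full component exists by Proposition \ref{Prop:Baire}, the full components are exactly those of maximal entropy.
\end{proof}

\end{document}
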